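\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Gossip}{\textnormal{\textsc{Gossiping}}}

\title{Recognizing Label-Connected Graphs of Small Excess Deterministically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is label-connected if its edges, viewed as calls, can be ordered so that every vertex learns the secret of every other vertex. Klasing, Mertzios, Molter, Morawietz, and Spirakis gave a randomized $2^{\Oh(\delta)}n^3$-time recognition algorithm, where $\delta=m-(2n-4)$ is the excess over the minimum number of calls. They asked whether it can be derandomized, whether the problem has a polynomial kernel for $\delta$, and whether it is tractable when few vertices have degree at least five. We answer all three questions.

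Our main result is a deterministic $4^{\delta+o(\delta)}n^{\Oh(1)}$-time algorithm. It rests on a deterministic $4^r(n+m)^{\Oh(1)}$-time construction of a linear representation of the $(2,2)$-sparsity matroid of a multigraph, where $r$ is the corank of this matroid. We also show that there is no polynomial kernel for $\delta$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, and that recognition is NP-complete on simple graphs in which only one vertex has degree at least five.
\end{abstract}

\section{Introduction}

In the gossip problem, each of $n$ participants starts with a secret, and the two parties of a call tell each other all secrets they have heard so far. For $n\geq4$, spreading all secrets takes at least $2n-4$ calls~\cite{BS,HMS}. If the calls are prescribed as the edges of a multigraph, only their order remains to be chosen. The multigraph is \emph{label-connected} if some order informs everybody of everything.

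\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\Gossip\\[2pt]
Input: An undirected multigraph $G$ with $n$ vertices and $m$ edges.\\
Question: Is there a total order of the edges such that every vertex reaches every other vertex along a path whose edges increase?
\end{minipage}}\end{center}

G\"obel, Cerdeira, and Veldman~\cite{GCV} showed that \Gossip{} is NP-complete. Klasing, Mertzios, Molter, Morawietz, and Spirakis~\cite{KMMMS} recently studied its parameterized complexity. For the \emph{excess} $\delta=m-(2n-4)$, they obtained a $2^{\Oh(\delta)}n^3$-time algorithm with one-sided error, but only an $n^{\delta+\Oh(1)}$-time deterministic one. Their algorithm needs randomness to represent the union of two copies of a graphic matroid. They close with three open questions, which we settle.

\subsection{Our Contribution}

\paragraph{Representing the Sparsity Matroid (Section~\ref{sec:rep}).}
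Let $r$ be the corank of the union of two copies of the graphic matroid of a multigraph. We compute a rational representation of this union deterministically in $4^r(n+m)^{\Oh(1)}$ time (Theorem~\ref{thm:rep}). This is the main technical result.

\paragraph{Parameterization by the Excess (Section~\ref{sec:excess}).}
We solve \Gossip{} deterministically in $4^{\delta+o(\delta)}n^{\Oh(1)}$ time (Theorem~\ref{thm:main}), answering the first question of~\cite{KMMMS}. The dependence on $\delta$ also improves: the analysis in~\cite{KMMMS} gives the factor $2^{2\omega\delta}\geq16^\delta$, where $\omega$ is the matrix multiplication exponent. Our polynomial factor is much larger than $n^3$.

The randomized algorithm of~\cite[Theorem~7.3]{KMMMS} also works with a bound $k$ on the length of the witness cycle in place of $\delta$. For this parameter, we lower the factor $2^{2\omega k}$ to $2^k$ (Proposition~\ref{prop:k}), but we do not remove the randomness.

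\paragraph{Kernels and High-Degree Vertices (Section~\ref{sec:hard}).}
The other two questions have negative answers. \Gossip{} has no polynomial kernel for the excess unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$ (Theorem~\ref{thm:kernel}). It is NP-complete on simple graphs with one vertex of degree at least five (Theorem~\ref{thm:one}). The latter is sharp, since the problem is polynomial-time solvable without such a vertex~\cite[Corollary~8.1]{KMMMS}.

\subsection{Related Work}

Matroid unions, transversal matroids, and gammoids can be represented in randomized polynomial time; see Marx~\cite{Marx09}. For transversal matroids and gammoids, deterministic constructions take time $n^{\Oh(r)}$ at rank $r$~\cite{MPRS} or quasipolynomial time~\cite{LMPSZ,GLMPSZ}. The isolation theorem of Gurjar and Thierauf~\cite{GT} gives quasipolynomial time for unions of linear matroids. Applied directly, it solves \Gossip{} in $2^{\Oh(\delta)}n^{\Oh(\log n)}$ time, which is not fixed-parameter tractable. Building on the NC algorithm for bipartite matching~\cite{CGGRT}, Koana and Kumabe~\cite{KK} construct almost multilinear representations of gammoids in polynomial time. They compute representative families of $d$-tuples from these in time $n^{\Oh(d)}$, whereas the partial solutions in our problem can have $\Theta(\delta)$ elements.

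We use several known ideas. Our enumeration of flats adapts the branching for important separators~\cite{Marx06,CLL}. Our base point is found by simultaneous matrix completion in the manner of Harvey, Karger, and Murota~\cite{HKM}. We apply Frank's weight splitting~\cite{Frank} and the theorem of~\cite{GT}. The cycle search uses the extensor-coding of Brand, Dell, and Husfeldt~\cite{BDH}; see~\cite{EKW} for related sieving with linear matroids. The matroid formulation of \Gossip{}, and the use of degree-three vertices to keep a path out of a gadget, come from~\cite{KMMMS}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs may have loops and parallel edges. For a vertex set $R$, let $E[R]$ be the set of edges with both endpoints in $R$, and let $I(R)$ be the set of edges with at least one endpoint in $R$. We write $I(v)$ for $I(\{v\})$ and $V(X)$ for the set of endpoints of an edge set $X$. For a vertex set $Q$, the graph $G/Q$ arises by identifying the vertices of $Q$ and keeping all edges. After linear-time preprocessing, an instance of \Gossip{} has no loops and $m\in\Oh(n^2)$, and its excess has not grown~\cite[Lemma~5.1]{KMMMS}. We assume that this has been done.

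\paragraph{Spanning Witnesses.}
A \emph{$T$-graph} is a graph with two spanning trees that have at most one edge in common. An \emph{$M$-witness} is a triple $(C,F_1,F_2)$ of pairwise edge-disjoint subgraphs, in which $C$ is a cycle with at least four edges and $F_1,F_2$ are spanning forests with four components each, all meeting $C$. We use the following facts; the numbers refer to~\cite{KMMMS}.

\begin{theorem}\label{thm:known}
Let $G$ be a connected multigraph with $n\geq4$.
\begin{enumerate}
\item $G$ is label-connected if and only if it is a $T$-graph or has an $M$-witness (\cite{BL,Krumme}; Theorem~4.1). The two trees of a $T$-graph can be found in polynomial time, and either structure yields a suitable edge order in linear time (Lemmas~5.6 and~4.4).
\item For $|Q|=4$, an edge set is a spanning tree of $G/Q$ if and only if it is a spanning forest of $G$ with four components, each containing one vertex of $Q$ (Lemma~7.9).
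\item If $G$ is not a $T$-graph and $(C,F_1,F_2)$ is an $M$-witness, then $F_1$ and $F_2$ are spanning trees of $G/Q$ for some $Q\subseteq V(C)$ with $|Q|=4$ (Theorem~7.10).
\end{enumerate}
\end{theorem}

\paragraph{Matroids.}
We follow Oxley~\cite{Oxley}. Let $\rk$ be the rank function of the graphic matroid of $G=(V,E)$. The independent sets of the \emph{sparsity matroid} $\MM(G)$ are the unions of two forests. By the matroid union theorem, $Y\subseteq E$ has rank
\begin{equation}\label{eq:union}
\min_{Z\subseteq Y}\bigl(|Y\setminus Z|+2\rk(Z)\bigr)
\end{equation}
in $\MM(G)$. A largest union of two disjoint forests in $Y$ can be found in polynomial time. The \emph{corank} of a matroid is the rank of its dual.

\begin{theorem}[Weight splitting~\cite{Frank}]\label{thm:frank}
Let two matroids $M_1,M_2$ have a common basis, and let $w$ be an integer weight function. There are integer weight functions with $w_1+w_2=w$ such that a common basis has minimum $w$-weight if and only if it is a minimum $w_i$-weight basis of $M_i$ for $i=1,2$.
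\end{theorem}

The minimum-weight bases of a matroid are the bases of a matroid. Hence the minimum-weight common bases of two matroids are again the common bases of two matroids.

\begin{theorem}[Isolation~\cite{GT}]\label{thm:gt}
For a set of $N$ elements, one can construct in $2^{\Oh(\log^2N)}$ time a list of nonnegative integer weight functions, bounded by $2^{\Oh(\log^2N)}$, with the following property. For any two matroids on this set that have a common basis, some function in the list has a unique minimum-weight common basis.
\end{theorem}

\section{Technical Overview of Our Results}

The sparsity matroid is represented by a symbolic matrix $A(x)$ with one variable per edge. At corank $r$, it has up to $\binom mr$ bases, and we need a point at which none of their determinants vanishes. Examining all bases takes time $m^{\Oh(r)}$, and applying Theorem~\ref{thm:gt} to all variables takes time $m^{\Oh(\log m)}$. We use a small amount of each.

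First, we choose a \emph{base point} $c$ at which the rank is correct after deleting any vertex set grown along two fixed spanning trees. There may be exponentially many such sets, but they determine only $\Oh(4^rn^2)$ flats of the dual matroid, so $c$ can be found greedily.

The determinant of a basis may still vanish at $c$, and we study the lowest-degree part of its Taylor expansion there. A min-max formula expresses the degree of this part by a chain of edge sets. A minimal optimal chain grows along the two trees, so the choice of $c$ applies to it. This lets us replace it by an optimal chain of length and width $\Oh(r^3)$. It follows that the lowest-degree part is a determinant of order $\Oh(r^6)$. After one tie-breaking step, only $\Oh(r^{12})$ variables remain, and isolation among them costs $2^{\Oh(\log^2r)}$.

To solve \Gossip{}, we then need a cycle through four roots whose edges are independent in the dual matroid. We show that a closed walk is enough, so we do not have to track visited vertices.

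\section{Representing the Sparsity Matroid}\label{sec:rep}

\begin{theorem}\label{thm:rep}
Let $G$ be a multigraph, and let $r$ be the corank of $\MM(G)$. One can compute deterministically in $4^r(n+m)^{\Oh(1)}$ time a rational matrix representing $\MM(G)$ whose entries have bit length $2^{\Oh(\log^2(r+2))}(n+m)^{\Oh(1)}$.
\end{theorem}

The case $n=1$ is trivial. Adding an edge that raises the rank preserves the corank, and adding a loop raises the corank by one. Added columns can be deleted at the end. We may therefore assume that $G=(V,E)$ has edge-disjoint spanning trees $T_1,T_2$ and that $m=2(n-1)+r$ with $r\geq2$. For $\rho\in V$, let $D_\rho$ be the digraph obtained by orienting both trees away from $\rho$. We identify its arcs with the corresponding edges.

Write $\MM=\MM(G)$. Let $\rk^*$ and $\cl$ denote rank and closure in the dual $\MM^*$; \emph{flats} are those of $\MM^*$. If $G-F$ has $\kappa$ components, put
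\begin{equation}\label{eq:f}
f(F)=|F|-2(\kappa-1)=r+2\rk(E\setminus F)-|E\setminus F|.
\end{equation}
By~\eqref{eq:union} and the dual rank formula, $\rk^*(U)=\min_{F\supseteq U}f(F)$. A minimizer lies in $\cl(U)$, so every flat satisfies $f(F)=\rk^*(F)\leq r$. The function $f$ is submodular and nonnegative, and hence subadditive.

\subsection{Specializations and Local Kernels}

Let $b_e\in\QQ^V$ be a signed incidence vector of $e$, which is zero for a loop. For $Z\subseteq E$, let $B(Z)=\spn\{b_e:e\in Z\}\otimes\QQ^2$. This space has dimension $2\rk(Z)$. The matrix $A(x)$ has the column $b_e\otimes(1,x_e)$ for $e\notin T_2$ and the column $b_e\otimes(x_e,1)$ for $e\in T_2$. It has two standard properties.
\begin{itemize}
\item[(A1)] At every point $x$, linearly independent columns are independent in $\MM$. This follows from~\eqref{eq:union}, since the columns of $Z$ lie in $B(Z)$.
\item[(A2)] The columns of two disjoint forests are linearly independent if $x_e=1$ on the first forest and $x_e=-1$ on the second.
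\end{itemize}

Fix a vector $c$ of \emph{even} integers, and write column $e$ of $A(c+y)$ as $a_e+y_ea'_e$. The vectors $a_e,a'_e$ span $B(\{e\})$.

\begin{lemma}\label{lem:parity}
Let $R\subseteq V\setminus\{\rho\}$, and let $Y$ consist of the $2|R|$ arcs of $D_\rho$ with head in $R$. The projections of the vectors $a_e$, $e\in Y$, to $\QQ^R\otimes\QQ^2$ form a basis of this space.
\end{lemma}
\begin{proof}
Modulo two, their matrix is block diagonal with one block for each tree. Ordering $R$ by depth in $T_i$ makes the $i$th block triangular with ones on the diagonal. So the determinant is odd.
\end{proof}

Taking $R=V\setminus\{\rho\}$ shows that the vectors $a_e$ span $B(E)$. Hence the \emph{local kernel}
\[
K(F)=\Bigl\{z\in\QQ^F:\sum_{e\in F}z_ea_e\in B(E\setminus F)\Bigr\}
\]
has dimension $|F|-2(n-1)+2\rk(E\setminus F)=f(F)$. In particular, $K(E)=\ker A(c)$ has dimension $r$. For $U\subseteq F$, restriction of coordinates maps $K(F)$ into $K(U)$. Let $g(U,F)$ be the rank of this map. It is nondecreasing in $U$ and nonincreasing in $F$.

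The kernel of the map consists of the linear dependencies among the vectors $a_e$, $e\in F\setminus U$, modulo $B(E\setminus F)$. It has dimension $f(F)-g(U,F)$. By~\eqref{eq:f}, the space
\[
W(U,F)=B(E\setminus F)+\spn\{a_e:e\in F\setminus U\}
\]
therefore satisfies
\begin{equation}\label{eq:dim}
\dim W(U,F)=|E\setminus U|-r+g(U,F).
\end{equation}

Call $U$ \emph{exact} if $g(U,E)=\rk^*(U)$. By~\eqref{eq:dim}, this means that the columns of $A(c)$ outside $U$ have the same rank as $E\setminus U$ has in $\MM$. Say that $U$ \emph{controls} $F\supseteq U$ if the restriction $K(F)\to K(U)$ is injective. Equivalently, the vectors $a_e$, $e\in F\setminus U$, are independent modulo $B(E\setminus F)$.

\begin{lemma}\label{lem:control}
\leavevmode
\begin{enumerate}
\item If $U_i$ controls $F_i$ for $i=1,2$, then $U_1\cup U_2$ controls $F_1\cup F_2$. Hence $U$ controls a unique largest set $[U]$, and $U\subseteq U'$ implies $[U]\subseteq[U']$.
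\item If $U$ controls $F$, then $[U]=[F]$ and $f([U])\leq f(F)$.
\item If $U\subseteq U'$, then $g([U],[U'])\leq g(U,U')$.
\item Every exact set $U$ controls $\cl(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A vector of $K(F_1\cup F_2)$ vanishing on $U_1\cup U_2$ restricts to a vector of $K(F_i)$ vanishing on $U_i$, so it is zero. For monotonicity, note that $U'=U\cup U'$ controls $[U]\cup U'$.

(2) Control is transitive, so $[F]\subseteq[U]$, and monotonicity gives equality. Thus $K([U])$ embeds in $K(F)$.

(3) As $K([U])\to K(U)$ is injective, $g([U],[U'])=g(U,[U'])\leq g(U,U')$.

(4) We have $g(U,\cl(U))\geq g(U,E)=\rk^*(U)=f(\cl(U))=\dim K(\cl(U))$.
\end{proof}

\subsection{Choosing the Base Point}

A set $R\subseteq V$ is \emph{grown} if there are $\rho\in V$ and $v\in R$ such that $v$ reaches every vertex of $R$ in $D_\rho[R]$.

\begin{lemma}\label{lem:flats}
In $4^rm^{\Oh(1)}$ time, one can compute a list of $\Oh(4^rn^2)$ flats that contains $\cl(I(R))$ for every grown set $R$.
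\end{lemma}
\begin{proof}
Fix $\rho$ and $v$. An \emph{entry} of a flat $F$ is a vertex $u$ with $I(u)\not\subseteq F$ that is the head of an arc of $D_\rho$ belonging to $F$.

\emph{A flat $F$ has at most $2r-f(F)$ entries.}
Suppose that $G-F$ has $q$ components without an edge and $b$ other components. The set $E\setminus F$ is a union of circuits of $\MM$ and has nullity $r-f(F)$. Nullity is additive over components, so $b\leq r-f(F)$. Each of the $q$ isolated vertices, except possibly $\rho$, is the head of two arcs in $F$. By~\eqref{eq:f}, the number of entries is thus at most
\[
|F|-2(q-1)=f(F)+2b\leq2r-f(F).
\]

\emph{Branching.}
Start with $F=\cl(I(v))$ and no marked vertices. If $F$ has an unmarked entry, take the first one, $u$, and branch: either mark $u$, or replace $F$ by $\cl(F\cup I(u))$. Stop at depth $2r$, and list all flats encountered.

Let $R$ be grown from $v$ in $D_\rho$, and let $F^*=\cl(I(R))$. Follow the branch that marks $u$ precisely when $I(u)\not\subseteq F^*$. Then $F\subseteq F^*$ throughout, and every marked vertex is an entry of $F^*$. So there are at most $2r-f(F^*)$ marking steps. Every other step raises $\rk^*(F)$, so there are at most $f(F^*)$ of them. Within $2r$ steps, we thus reach a flat $F$ whose entries are all marked.

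Suppose that $I(R)\not\subseteq F$. On some directed path from $v$ inside $R$, there is a first vertex $u$ with $I(u)\not\subseteq F$. We have $u\neq v$, and the preceding arc lies in $F$. So $u$ is an entry and is marked, although $I(u)\subseteq F^*$. This contradiction shows that $F=F^*$.
\end{proof}

\begin{lemma}\label{lem:base}
In $4^rm^{\Oh(1)}$ time, one can compute a vector $c$ of even integers of bit length $\Oh(r+\log m)$ such that $I(R)$ is exact for every grown set $R$.
\end{lemma}
\begin{proof}
A \emph{test} is a set $F\cup I(u)$, where $u\in V$ and $F$ is empty or belongs to the list of Lemma~\ref{lem:flats}. There are $N\in\Oh(4^rn^3)$ tests. For each test $U$, compute a largest union of two disjoint forests in $E\setminus U$. By (A2), we obtain a point $x^U$ and a maximal minor $\Delta_U(x)$ of these columns with $\Delta_U(x^U)\neq0$.

Process the edges one at a time. Each $\Delta_U$ is affine in $x_e$, so at most one new value of the coordinate $x^U_e$ makes it vanish. Compute and sort these values, choose $c_e\in\{0,2,\ldots,2N\}$ avoiding all of them, and set $x^U_e=c_e$ for every $U$. At the end, $\Delta_U(c)\neq0$ for all $U$. By (A1), all tests are exact.

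We prove the assertion by induction on $|R|$. If $|R|=1$, then $I(R)$ is a test. Otherwise, removing a leaf $u$ of a spanning out-tree of $D_\rho[R]$ leaves a grown set $R'$. By induction and Lemma~\ref{lem:control}(4), $I(R')$ controls $F=\cl(I(R'))$. So a vector of $K(E)$ vanishes on $I(R)$ if and only if it vanishes on the test $F\cup I(u)$. Therefore
\[
g(I(R),E)=g(F\cup I(u),E)=\rk^*(F\cup I(u))=\rk^*(I(R)).\qedhere
\]
\end{proof}

From now on, $c$ is this vector.

\subsection{Chains and the Order of Vanishing}

Fix a basis $X$ of $\MM^*$, so $|X|=r$. The set $X$ is used only in the analysis. Let $\Phi_X(y)$ be the determinant of the columns of $A(c+y)$ outside $X$, after deleting the two rows of one vertex. This deletion identifies $B(E)$ with $\QQ^{2(n-1)}$. By (A2), $\Phi_X$ is a nonzero multilinear polynomial. Let $\Psi_X$ be its nonzero homogeneous part of lowest degree, and let $\ell$ be this degree.

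Consider two matroids on $(E\setminus X)\times\{0,1\}$. The linear matroid $L$ assigns $a_e$ to $(e,0)$ and $a'_e$ to $(e,1)$. The bases of the partition matroid $\Pi$ contain one element for each edge. The monomial $\prod_{e\in J}y_e$ occurs in $\Phi_X$ if and only if choosing $(e,1)$ for $e\in J$ and $(e,0)$ for $e\notin J$ gives a common basis of $L$ and $\Pi$.

A \emph{chain} is a sequence $U_0\subseteq U_1\subseteq\dots\subseteq U_t=E$ with $X\subseteq U_0$. Its \emph{value} is
\[
\sum_{j=1}^t\bigl(r-g(U_{j-1},U_j)\bigr).
\]

\begin{lemma}\label{lem:minmax}
Every chain has value at most $\ell$, and deleting repetitions from a chain does not decrease its value. Some chain with $U_0=X$ has value $\ell$.
\end{lemma}
\begin{proof}
Let $J$ index a monomial of $\Psi_X$, and let $\beta$ be its common basis. Let $X\subseteq U\subseteq F$. The elements $(e,0)$ with $e\notin U$ and $(e,1)$ with $e\notin F$ span $W(U,F)$. Exactly $|E\setminus U|-|J\cap(F\setminus U)|$ of them belong to $\beta$. By~\eqref{eq:dim},
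\begin{equation}\label{eq:weak}
|J\cap(F\setminus U)|\geq r-g(U,F),
\end{equation}
with equality if these members of $\beta$ span $W(U,F)$. Summing over a chain gives the first claim. Taking $U=F$ gives the second.

The basis $\beta$ is a minimum-weight common basis for $w(e,i)=i$. Split $w=w_1+w_2$ by Theorem~\ref{thm:frank}, with $w_1$ for $L$ and $w_2$ for $\Pi$. Put $\pi(e)=-\min_iw_2(e,i)$ and $w'(e,i)=\pi(e)+i$. Then $w'\geq w_1$, with equality on $\beta$. So $\beta$ is a minimum $w'$-weight basis of $L$. Hence, for each integer $h$, its members of $w'$-weight at most $h$ span all elements of $w'$-weight at most $h$. This gives equality in~\eqref{eq:weak} for
\[
U=X\cup\{e:\pi(e)>h\},\qquad F=X\cup\{e:\pi(e)\geq h\}.
\]
As $h$ decreases from $\max\pi$ to $\min\pi$, these sets form a chain from $X$ to $E$ of value $|J|=\ell$.
\end{proof}

\subsection{A Short and Narrow Chain}

Among the chains of value $\ell$ with $U_0=X$, fix one minimizing $\sum_j|U_j|$. For $0\leq j<t$ and $\rho\in V$, let $R_j^\rho$ be the set of vertices outside the component of $\rho$ in $G-U_j$. These sets increase with $j$. We first show that each is a union of at most $2r$ grown sets.

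\begin{lemma}\label{lem:grown}
Let $0\leq j<t$. Every edge of $U_j\setminus X$ joins two different components of $G-U_j$. For every $\rho$, each vertex of $R_j^\rho$ is reachable in $D_\rho[R_j^\rho]$ from $V(X)\cap R_j^\rho$.
\end{lemma}
\begin{proof}
For $0<j<t$, we claim that
\begin{equation}\label{eq:minimal}
a'_e\notin W(U_{j-1},U_j)\qquad\text{for all }e\in U_j\setminus U_{j-1}.
\end{equation}
Otherwise, removing $e$ from $U_j$ leaves $W(U_{j-1},U_j)$ unchanged, and hence also $g(U_{j-1},U_j)$ by~\eqref{eq:dim}. It does not increase $g(U_j,U_{j+1})$. The value therefore remains $\ell$, contradicting minimality.

By~\eqref{eq:minimal}, such an edge has $a'_e\notin B(E\setminus U_j)$. So its endpoints lie in different components of $G-U_j$, and of $G-U_i$ for all $i\geq j$. This proves the first statement.

We prove the second by induction on $j$. Let $P=V\setminus R_j^\rho$, and suppose that the set $R'$ of unreachable vertices in $R_j^\rho$ is nonempty. Let $Y$ be the set of arcs of $D_\rho$ with head in $R'$. Their tails lie in $R'\cup P$. Since $R'\cap V(X)=\varnothing$, we have $Y\cap X=\varnothing$. Following $T_1$ from $R'$ towards $\rho$, we find an arc $e\in Y$ with tail in $P$. It leaves a component of $G-U_j$, so $e\in U_j$. For $j=0$, this contradicts $U_0=X$.

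Let $j>0$. By induction, $R'$ avoids $R_{j-1}^\rho$, so $R'\cup P$ lies in one component of $G-U_{j-1}$. The first statement gives $Y\cap U_{j-1}=\varnothing$. Hence $W(U_{j-1},U_j)$ contains $a_{e'}$ for all $e'\in Y$. Since $P$ is connected in $G-U_j$, it also contains all vectors of $B(E)$ supported on $P$. By Lemma~\ref{lem:parity}, it then contains all vectors of $B(E)$ supported on $R'\cup P$. One of them is $a'_e$, contradicting~\eqref{eq:minimal}.
\end{proof}

We now use the base point to enlarge the sets $U_j$.

\begin{lemma}\label{lem:narrow}
There is a chain $F_0\subsetneq\dots\subsetneq F_s=E$ of value $\ell$ with $s\leq5r^3$ and $f(F_j)\leq3r^3$ for all $j$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:control} and~\ref{lem:minmax}, the chain $[U_0]\subseteq\dots\subseteq[U_t]$ has value $\ell$, also after deleting repetitions. As $f(E)=r$, it suffices to show that the sets $[U_j]$ with $j<t$ take at most $5r^3$ values and satisfy $f([U_j])\leq3r^3$. Throughout, $j<t$. By Lemma~\ref{lem:grown}, a component of $G-U_j$ with vertex set $P$ has edge set $E_P=E[P]\setminus X$.

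\emph{One component.}
Let $P$ be the component of $\rho$ in $G-U_j$. For $v\in V(X)$, let $R_j^{\rho,v}$ be the set of vertices reachable from $v$ in $D_\rho[R_j^\rho]$. It is grown if $v\in R_j^\rho$, and we let it be empty otherwise. The empty edge set is exact. Put
\[
F_j^\rho=X\cup\bigcup_{v\in V(X)}\cl\bigl(I(R_j^{\rho,v})\bigr).
\]
Subadditivity gives $f(F_j^\rho)\leq r+2r^2$. By Lemmas~\ref{lem:grown}, \ref{lem:base}, and~\ref{lem:control}, the set $X\cup I(R_j^\rho)=E\setminus E_P$ controls $F_j^\rho$. In other words, $Z_j^\rho=E\setminus F_j^\rho$ is a subset of $E_P$, and
\begin{equation}\label{eq:local}
\text{the vectors }a_e,\ e\in E_P\setminus Z_j^\rho,\text{ are independent modulo }B(Z_j^\rho).
\end{equation}

\emph{Choosing roots.}
Call a component $P$ \emph{dependent} if the vectors $a_e$, $e\in E_P$, are linearly dependent. The dependent components of all graphs $G-U_j$ form a laminar family. Its minimal members are disjoint, and each supports a nonzero vector of $K(E)$. So there are at most $r$ of them. Choose one vertex in each, and call these vertices $\rho_1,\ldots,\rho_q$.

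Say that $\rho_i$ is \emph{active at $j$} if its component in $G-U_j$ is dependent and contains no $\rho_{i'}$ with $i'<i$. Every dependent component contains exactly one active root. The first condition holds on an initial segment of the indices $j$, and the second on a final segment. Thus each root is active on an interval.

\emph{All components.}
Let $Z_j$ be the union of the sets $Z_j^\rho$ over the roots active at $j$, and put $F'_j=E\setminus Z_j$. The spaces $B(E_P)$ of different components have disjoint supports. By~\eqref{eq:local} and the definition of dependent components, $U_j$ therefore controls $F'_j$. Moreover, $2\rk(Z)-|Z|$ is additive over vertex-disjoint edge sets, so~\eqref{eq:f} gives
\[
f(F'_j)=r+\sum_{\rho\text{ active at }j}\bigl(f(F_j^\rho)-r\bigr)\leq r+2r^3.
\]
By Lemma~\ref{lem:control}(2), $[U_j]=[F'_j]$ and $f([U_j])\leq3r^3$.

As $j$ increases, the set of active roots changes at most $2r$ times. For each of the at most $2r^2$ pairs $(\rho_i,v)$, the flat $\cl(I(R_j^{\rho_i,v}))$ increases, so it changes at most $r$ times. These data determine $F'_j$. Hence $[U_j]$ takes at most $2r^3+2r+1\leq5r^3$ values.
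\end{proof}

Such a chain compresses $\Psi_X$ to a small determinant.

\begin{lemma}\label{lem:small}
Up to a constant factor, $\Psi_X$ is the determinant of a matrix of order at most $15r^6$ whose entries are affine functions of $y$.
\end{lemma}
\begin{proof}
Take the chain of Lemma~\ref{lem:narrow}. Let $E_0=F_0\setminus X$ and $E_j=F_j\setminus F_{j-1}$ for $1\leq j\leq s$. Let $W_0=B(E)$, $W_j=W(F_{j-1},F_j)$ for $1\leq j\leq s$, and $W_{s+1}=0$. Then
\[
W_{j+1}\subseteq B(E\setminus F_j)\subseteq W_j\qquad(0\leq j\leq s).
\]
Choose complements $C_j$ with $W_j=C_j\oplus W_{j+1}$. Let $p_j$ be the projection of $B(E)=\bigoplus_jC_j$ onto $C_j$, and put $p_{-1}=0$. For $e\in E_j$, we have $a_e\in W_j$, and $a'_e\in W_{j-1}$ if $j\geq1$.

Consider the matrix with columns $a_e+\varepsilon y_ea'_e$, $e\notin X$. For each $j$, multiply the rows of $C_j$ by $\varepsilon^j$ and the columns of $E_j$ by $\varepsilon^{-j}$. This multiplies the determinant by $\varepsilon$ to the power
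\[
\sum_jj\dim C_j-\sum_jj|E_j|=\sum_{j=1}^s\bigl(\dim W_j-|E\setminus F_{j-1}|\bigr)=-\ell,
\]
by~\eqref{eq:dim}. As $\varepsilon\to0$, the determinant $\varepsilon^{-\ell}\Phi_X(\varepsilon y)$ tends to $\Psi_X(y)$. The matrix tends to the matrix $\bar A(y)$ whose column for $e\in E_j$ is $p_j(a_e)+y_ep_{j-1}(a'_e)$.

Let $\Omega$ be the span of all these vectors $p_{j-1}(a'_e)$. For $j\geq1$, the vectors $a'_e$ with $e\in E_j$ lie in $B(E\setminus F_{j-1})$, and $p_{j-1}$ vanishes on its subspace $W_j$. By~\eqref{eq:f} and~\eqref{eq:dim}, this subspace has codimension $f(F_{j-1})-g(F_{j-1},F_j)\leq3r^3$. So $\dim\Omega\leq15r^6$.

In a basis of $B(E)$ extending one of $\Omega$, all but $\dim\Omega$ rows of $\bar A(y)$ are constant. These rows are independent because $\Psi_X\neq0$. Constant column operations turn them into an identity matrix followed by zeros. Expanding along them leaves a determinant of order $\dim\Omega$ with affine entries.
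\end{proof}

\subsection{Completing the Representation}

Identify $E$ with $\{1,\ldots,m\}$. A weight function on $E$ weights a monomial by the sum over its variables.

\begin{lemma}\label{lem:isolate}
In $2^{\Oh(\log^2r)}m^{\Oh(1)}$ time, one can compute a list of positive integer weight functions on $E$, bounded by $2^{\Oh(\log^2r)}m^{\Oh(1)}$, with the following property. For every basis $X$ of $\MM^*$, some function in the list gives $\Phi_X$ a unique monomial of minimum weight.
\end{lemma}
\begin{proof}
Give $y_e$ weight $e$. Let $\Psi'$ be the minimum-weight part of $\Psi_X$, let $\mu$ be its weight, and let $E'$ index the variables occurring in it. For $e\in E'$, the minimum weight of a monomial of $\partial\Psi_X/\partial y_e$ is $\mu-e$. These numbers are distinct, so these derivatives are linearly independent. Each is a linear combination of the cofactors of the matrix in Lemma~\ref{lem:small}. Hence $|E'|\leq q:=225r^{12}$.

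The monomials of $\Psi'$ correspond to the minimum-weight common bases of $L$ and $\Pi$ under the weights $(e,0)\mapsto0$ and $(e,1)\mapsto m^2+e$. By Theorem~\ref{thm:frank}, these are the common bases of two matroids. For $e\notin E'$, all of them contain $(e,0)$ and avoid $(e,1)$. Contracting and deleting these elements, respectively, gives two matroids on $E'\times\{0,1\}$ whose common bases correspond to the monomials of $\Psi'$.

Choose a prime $p$ with $m<p\leq2m$. By Fredman, Koml\'os, and Szemer\'edi~\cite{FKS}, for every set of at most $q$ edges, one of the maps $h(e)=(\alpha e\bmod p)\bmod q^2$ with $0<\alpha<p$ is injective on it. Apply Theorem~\ref{thm:gt} to $\{0,\ldots,q^2-1\}\times\{0,1\}$, and let $N$ bound the resulting weights. Put $\Gamma=m^2+2mN+1$. For every such map $h$ and every resulting function $u$, list
\[
\lambda(e)=\Gamma^2+\Gamma e+\bigl(N+u(h(e),1)-u(h(e),0)\bigr).
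\]
This list does not depend on $X$. The function $\lambda$ compares monomials first by degree and then by the sum of their indices, so its minimizers occur in $\Psi'$. If $h$ is injective on $E'$, transfer the two matroids along $h$ and make the unused elements loops. On the monomials of $\Psi'$, the weight $\lambda$ then differs by a constant from the $u$-weight of the common basis. For some $u$, the minimizer is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Compute $c$ by Lemma~\ref{lem:base} and $\lambda_1,\ldots,\lambda_h$ by Lemma~\ref{lem:isolate}. Let $L_1,\ldots,L_h$ be the Lagrange polynomials for the nodes $1,\ldots,h$, and put
\[
y_e(\sigma,\tau)=\sum_{i=1}^hL_i(\sigma)\,\tau^{\lambda_i(e)}.
\]
For every basis $X$ of $\MM^*$, the polynomial $(h!)^m\Phi_X(y(\sigma,\tau))$ has integer coefficients. It is nonzero, since for a suitable $\sigma=i$ its lowest term in $\tau$ comes from a single monomial of $\Phi_X$. Its degree is less than $d$, and its coefficients have absolute value less than $2^d$, for an explicit bound $d\in2^{\Oh(\log^2r)}m^{\Oh(1)}$ independent of $X$.

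Substituting $\sigma=\tau^d$ gives a univariate polynomial with the same nonzero coefficients. By Cauchy's bound, $\tau=2^{d+1}$ is not a root. At the resulting point $y$, the columns of every basis of $\MM$ are thus independent in $A(c+y)$. By (A1), this matrix represents $\MM$. Its entries have bit length polynomial in $d$ and $m$. Since $2^{\Oh(\log^2r)}\subseteq\Oh(4^r)$, the running time follows.
\end{proof}

\section{Parameterization by the Excess}\label{sec:excess}

Let $G$ be connected with $n\geq4$. Call a set $Q$ of four vertices \emph{admissible} if $G/Q$ has two edge-disjoint spanning trees. Then $\MM(G/Q)$ has corank $m-2(n-4)=\delta+4$. A \emph{$Q$-walk} is a closed walk in $G$ that visits all of $Q$ and whose edges are distinct and independent in $\MM(G/Q)^*$.

\begin{lemma}\label{lem:walk}
Suppose that $G$ is not a $T$-graph. The cycle of every $M$-witness is a $Q$-walk for some admissible $Q$. Conversely, a $Q$-walk of length $k$ with $Q$ admissible yields in polynomial time an $M$-witness whose cycle has length at most $k$.
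\end{lemma}
\begin{proof}
The first statement is Theorem~\ref{thm:known}(3). Conversely, let $C$ be a $Q$-walk. Then $G/Q$ has two edge-disjoint spanning trees avoiding $C$. By Theorem~\ref{thm:known}(2), they are spanning forests $F_1,F_2$ of $G$ with one vertex of $Q$ in each of their four components.

Identifying each component of $F_j$ turns $C$ into a connected Eulerian graph on four vertices. Its graphic matroid $M_j$ has rank three and no coloop. By~\cite[Lemma~A.1]{KMMMS}, either two such matroids have bases sharing at most one element, or there is a four-element set whose three-element subsets are exactly the bases of both. In the first case, the bases complete $F_1,F_2$ to spanning trees showing that $G$ is a $T$-graph. So the second case holds, and all but four edges of $C$ are loops of both matroids.

These four edges cut $C$ into four walks, each within one component of $F_1$ and one of $F_2$. As $C$ visits $Q$, the walks lie in distinct components of each forest. In particular, they are vertex-disjoint. Shortening each walk to a path with the same ends gives a cycle that forms an $M$-witness with $F_1,F_2$.
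\end{proof}

\begin{theorem}\label{thm:main}
\Gossip{} can be solved deterministically in $4^{\delta+\Oh(\log^2(\delta+2))}n^{\Oh(1)}$ time on instances of excess $\delta\geq0$. For a yes-instance, a suitable edge order is found within the same time.
\end{theorem}
\begin{proof}
Handle $n<4$, disconnected graphs, and $T$-graphs directly. By Theorem~\ref{thm:known}(1) and Lemma~\ref{lem:walk}, it remains to search for a $Q$-walk for each admissible $Q$. Let $r=\delta+4$. Apply Theorem~\ref{thm:rep} to $G/Q$ and compute a basis of the kernel. This gives vectors $v_e\in\mathbb Z^r$ of bit length $2^{\Oh(\log^2r)}n^{\Oh(1)}$ that represent $\MM(G/Q)^*$.

We use the squaring method of~\cite{BDH}. To a walk $C$ with edges $e_1,\ldots,e_i$, assign the vector $v_C=v_{e_1}\wedge\dots\wedge v_{e_i}$ in the exterior algebra of $\QQ^r$, which has dimension $2^r$. It is nonzero exactly when the edges are distinct and independent. Fix $q_0\in Q$. For a vertex $u$, a set $Q'\subseteq Q$, and $0\leq i\leq r$, let
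\[
\Theta(u,Q',i)=\sum_Cv_Cv_C^{\mathsf T},
\]
where $C$ ranges over the walks of length $i$ from $q_0$ to $u$ whose vertex set meets $Q$ in $Q'$. All summands are positive semidefinite. Hence a $Q$-walk exists if and only if $\Theta(q_0,Q,i)\neq0$ for some $i$.

Appending an edge $e$ maps $\Theta$ to $S_e\Theta S_e^{\mathsf T}$, where $S_e$ is the matrix of $z\mapsto z\wedge v_e$. This matrix has at most $r$ nonzero entries per row, so a transition takes $\Oh(r4^r)$ arithmetic operations. There are polynomially many transitions, and all numbers have bit length $2^{\Oh(\log^2r)}n^{\Oh(1)}$.

We recover a walk backwards. At each step, we choose a predecessor state and an edge whose contribution stays nonzero after the transitions of the suffix already chosen. Lemma~\ref{lem:walk} and Theorem~\ref{thm:known}(1) then give the edge order.
\end{proof}

With randomness, the squaring can be omitted, as in~\cite{BDH,EKW}.

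\begin{proposition}\label{prop:k}
Given a multigraph that is not a $T$-graph and an integer $k\geq4$, one can decide in randomized $2^kn^{\Oh(1)}$ time whether it has an $M$-witness with cycle length at most $k$. The algorithm errs only on yes-instances, with probability at most $1/n$.
\end{proposition}
\begin{proof}
We may assume that $G$ is connected and $k\leq n$. All random values are drawn independently from $\{1,\ldots,4n^2\}$. For each admissible $Q$, evaluate the matrix $A(x)$ of $G/Q$ at a random point, and skip $Q$ unless the rank is $2(n-4)$. As in~\cite{KMMMS}, take a matrix whose rows form a basis of the kernel, and multiply it from the left by a random matrix with $k$ rows. Call the resulting columns $v_e$. By (A1), every independent set of these columns is independent in $\MM(G/Q)^*$.

Run the dynamic program above for $i\leq k$, with the summand $\xi_{1,e_1}\cdots\xi_{i,e_i}\,v_C$ in place of $v_Cv_C^{\mathsf T}$, where the $\xi_{j,e}$ are random. Each state now has $2^k$ coordinates. A nonzero final state certifies a $Q$-walk of length at most $k$, and Lemma~\ref{lem:walk} applies.

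Distinct walks have distinct monomials in $\xi$. So a fixed witness is missed only if one of the three random choices is a root of a nonzero polynomial, of degree at most $2n$, $k$, and $k$, respectively. By the Schwartz--Zippel lemma, this has probability at most $1/n$.
\end{proof}

\section{Kernels and a Single Vertex of High Degree}\label{sec:hard}

Both reductions start from \textsc{Rainbow Path}: given an edge-colored graph and vertices $s,t$, is there an $s$-$t$ path whose edges have distinct colors? This problem is NP-complete~\cite[Theorem~2.3]{CFMY}. We also use the following equivalence of G\"obel, Cerdeira, and Veldman.

\begin{theorem}[{\cite{GCV}; see \cite[Theorem~8.3]{KMMMS}}]\label{thm:ptt}
Let $G$ arise from $G_0$ by joining distinct vertices $s,t$ by a path with three new internal vertices. Then $G$ is label-connected if and only if $G_0$ has an $s$-$t$ path and two spanning trees that are pairwise edge-disjoint.
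\end{theorem}

Let $H$ be a simple graph with distinct vertices $s,t$. Let $\mathcal S$ be a list of nonempty subsets of $V(H)$, called \emph{supplies}; repetitions are allowed. We construct $G_0$ from $H$ by adding a \emph{hub} $o$ and one gadget for each supply $\{h_1,\ldots,h_p\}$. The gadget has three new vertices that form a $K_4$ with $o$; two of them are named $y_0$ and $y_{p+1}$. It also has new vertices $y_1,\ldots,y_p$, the path $y_0y_1\cdots y_{p+1}$, and the edges $y_ih_i$ for $1\leq i\leq p$.

Let $G(H,\mathcal S)$ be the simple graph obtained from $G_0$ as in Theorem~\ref{thm:ptt}. A gadget adds $p+3$ vertices and $2(p+3)+1$ edges, so the excess is
\begin{equation}\label{eq:excess}
|E(H)|+|\mathcal S|-2|V(H)|.
\end{equation}
Each supply acts like an edge from the hub to one freely chosen member.

\begin{lemma}\label{lem:supply}
\leavevmode
\begin{enumerate}
\item If $G(H,\mathcal S)$ is label-connected, then $H$ has an $s$-$t$ path $P$ such that every $R\subseteq V(H)$ is met by a total of at least $2|R|$ supplies and edges of $H-E(P)$.
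\item Let $P$ be an $s$-$t$ path in $H$. Order $V(H)$, and assign each edge of $H-E(P)$ to its later endpoint and each supply to one of its members. If every vertex receives at least two objects, then $G(H,\mathcal S)$ is label-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the path $P$ and the trees of Theorem~\ref{thm:ptt}. Internal vertices of $P$ have degree at least four in $G_0$, while all neighbors of $H$ outside $H$ have degree three. So $P$ lies in $H$. Enlarge $R$ to $R^+$ by adding $y_1,\ldots,y_p$ for each supply meeting $R$. As $o\notin R^+$, each tree has at least $|R^+|$ edges meeting $R^+$. Each of these supplies contributes $p$ vertices to $R^+$ and $2p+1$ edges meeting it. All other edges meeting $R^+$ lie in $H$, and the claim follows.

(2) For each vertex of $H$, color one of its objects red and another blue. Color the remaining objects arbitrarily, and split every $K_4$ into a red and a blue spanning tree. For a supply assigned to $h_i$, give its color to the path $y_0\cdots y_i$ and to the edges $y_jh_j$ with $j\geq i$. Give the other color to the path $y_i\cdots y_{p+1}$ and to the edges $y_jh_j$ with $j<i$.

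By induction along the order, every vertex of $H$ is connected to $o$ in both colors. In each color, every $y_j$ with $1\leq j\leq p$ is connected to its $K_4$ or to $h_j$. So both color classes contain spanning trees of $G_0$, and they avoid $P$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, \Gossip{} has no polynomial kernel parameterized by the excess, even on simple graphs.
\end{theorem}
\begin{proof}
Consider a \textsc{Rainbow Path} instance using $q$ colors. Obtain $H$ by subdividing each edge with a \emph{colored vertex} that inherits its color. For each color, take two copies of the set of vertices of this color as supplies. For each original vertex $v$, take two copies of $\{v\}$. By~\eqref{eq:excess}, $G(H,\mathcal S)$ has excess $2q$.

A rainbow path gives a path $P$ in $H$. Order the original vertices first, and assign both supplies of a color to the vertex of this color on $P$, if there is one. Every other colored vertex receives its two edges, so Lemma~\ref{lem:supply}(2) applies. Conversely, let $P$ be as in Lemma~\ref{lem:supply}(1). Two vertices of the same color on $P$ would form a set $R$ met by two supplies and by no edge of $H-E(P)$. So $P$ corresponds to a rainbow path.

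Now take any number of \textsc{Rainbow Path} instances of size at most $N$, and rename their colors to lie in $\{1,\ldots,N\}$. Form their disjoint union. Join a new vertex $s$ to all start vertices in color $N+1$, and a new vertex $t$ to all end vertices in color $N+2$. The result has a rainbow $s$-$t$ path if and only if one of the instances does. The reduction above turns it into an instance of excess at most $2N+4$. This is an OR-cross-composition from an NP-hard problem, which excludes a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{BJK}.
\end{proof}

\begin{theorem}\label{thm:one}
\Gossip{} is NP-complete on simple graphs in which all vertices but one have degree at most four.
\end{theorem}
\begin{proof}
An edge order certifies membership in NP. For hardness, subdivide a \textsc{Rainbow Path} instance as before and keep the two supplies per color. For each original vertex $v$, take a tree of maximum degree at most three with $\deg(v)+2$ leaves, and subdivide each of its edges once. Replace $v$ by this tree, attaching the edges at $v$ to distinct leaves. Let $s$ and $t$ be unused leaves in the trees of the two terminals. Call the result $H$. Every tree vertex $u$ of degree three gets one supply $\{u\}$, and every other tree vertex gets two.

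In $G(H,\mathcal S)$, all vertices except the hub have degree at most four. This includes $s$ and $t$, which have one edge in $H$, two gadget edges, and one edge of the added path.

A rainbow path extends through the trees to an $s$-$t$ path $P$ of $H$. Order the tree vertices of degree at most two first, and assign the color supplies as before. A vertex of degree three receives its supply and at least one edge outside $P$. So Lemma~\ref{lem:supply}(2) applies. Conversely, the path of Lemma~\ref{lem:supply}(1) has at most one vertex of each color. Contracting the trees turns it into a rainbow walk, which contains a rainbow path.
\end{proof}

\section{Conclusion}

\Gossip{} is deterministically fixed-parameter tractable for the excess, with a single-exponential dependence. Under standard assumptions, it has no polynomial kernel for this parameter, and it is not in XP for the number of vertices of degree at least five. The following questions remain.
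\begin{enumerate}
\item Can an $M$-witness with cycle length at most $k$ be found deterministically in $2^{\Oh(k)}n^{\Oh(1)}$ time when the excess is large? Lemmas~\ref{lem:flats} and~\ref{lem:narrow} both use that the whole dual matroid has small rank, and we could not extend them to its truncations.
\item Can the sparsity matroid be represented deterministically in polynomial time? Theorem~\ref{thm:rep} achieves this for logarithmic corank.
\item Can a deterministic algorithm match the randomized $2^\delta n^{\Oh(1)}$ bound that Proposition~\ref{prop:k} gives for $k=\delta+4$?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{BS} B. Baker and R. Shostak. Gossips and telephones. \emph{Discrete Math.} 2 (1972), 191--193.
\bibitem{BJK} H. L. Bodlaender, B. M. P. Jansen, and S. Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28 (2014), 277--305.
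\bibitem{BDH} C. Brand, H. Dell, and T. Husfeldt. Extensor-coding. STOC 2018. arXiv:1804.09448.
\bibitem{BL} G. Burosch and J.-M. Laborde, 1992. Cited after~\cite{KMMMS}, which gives a complete proof of the characterization.
\bibitem{CFMY} S. Chakraborty, E. Fischer, A. Matsliah, and R. Yuster. Hardness and algorithms for rainbow connection. \emph{J. Comb. Optim.} 21 (2011), 330--347. arXiv:0809.2493.
\bibitem{CGGRT} A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, and T. Thierauf. Bipartite matching is in NC. ECCC TR26-100, 2026.
\bibitem{CLL} J. Chen, Y. Liu, and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55 (2009), 1--13.
\bibitem{EKW} E. Eiben, T. Koana, and M. Wahlstr\"om. Determinantal sieving. SODA 2024. arXiv:2304.02091.
\bibitem{Frank} A. Frank. A weighted matroid intersection algorithm. \emph{J. Algorithms} 2 (1981), 328--336.
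\bibitem{FKS} M. L. Fredman, J. Koml\'os, and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31 (1984), 538--544.
\bibitem{GCV} F. G\"obel, J. O. Cerdeira, and H. J. Veldman. Label-connected graphs and the gossip problem. \emph{Discrete Math.} 87 (1991), 29--40.
\bibitem{GLMPSZ} R. Gurjar, D. Lokshtanov, P. Misra, F. Panolan, S. Saurabh, and M. Zehavi. Quasipolynomial-time deterministic kernelization and (gammoid) representation. MFCS 2025, 54:1--54:17.
\bibitem{GT} R. Gurjar and T. Thierauf. Linear matroid intersection is in quasi-NC. STOC 2017. ECCC TR16-182.
\bibitem{HMS} A. Hajnal, E. C. Milner, and E. Szemer\'edi. A cure for the telephone disease. \emph{Canad. Math. Bull.} 15 (1972), 447--450.
\bibitem{HKM} N. J. A. Harvey, D. R. Karger, and K. Murota. Deterministic network coding by matrix completion. SODA 2005.
\bibitem{KMMMS} R. Klasing, G. B. Mertzios, H. Molter, N. Morawietz, and P. G. Spirakis. Recognizing label-connected graphs. arXiv:2611.05144, 2026.
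\bibitem{KK} T. Koana and S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.
\bibitem{Krumme} D. W. Krumme. Reordered gossip schemes. \emph{Discrete Math.} 156 (1996), 113--140.
\bibitem{LMPSZ} D. Lokshtanov, P. Misra, F. Panolan, S. Saurabh, and M. Zehavi. Quasipolynomial representation of transversal matroids with applications in parameterized complexity. ITCS 2018.
\bibitem{Marx06} D. Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351 (2006), 394--406.
\bibitem{Marx09} D. Marx. A parameterized view on matroid optimization problems. \emph{Theoret. Comput. Sci.} 410 (2009), 4471--4479.
\bibitem{MPRS} P. Misra, F. Panolan, M. S. Ramanujan, and S. Saurabh. Linear representation of transversal matroids and gammoids parameterized by rank. \emph{Theoret. Comput. Sci.} 818 (2020), 51--59.
\bibitem{Oxley} J. Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
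\end{thebibliography}

\end{document}
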